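\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of blow-up for large conformal metrics]{A short proof of blow-up for large conformal metrics with prescribed Gaussian and geodesic curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact surface with boundary and negative Euler characteristic, and let $f\le 0$ and $h\le0$ vanish at the same non-degenerate maximum points. Caju, Cruz and Silva Santos described a blowing-up sequence of conformal metrics with Gaussian curvature $f+\mu_n$ and geodesic curvature $h+\lambda_n$, where $\mu_n,\lambda_n\downarrow0$. We give a short proof of their theorem. The metrics are found by minimizing a coercive functional, and they satisfy a sharp bound on their area and boundary length. This bound replaces the Liouville-type theorem of the original proof. It also shows that there is exactly one blow-up point, and it determines the bubble.
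\end{abstract}

\maketitle

\section{Introduction}

The study of the curvatures attained in a conformal class of a closed surface goes back to M.~Berger \cite{Be} and to J.~Kazdan and F.~Warner \cite{KW}. On a compact connected surface $(M,g)$ with nonempty boundary, one can prescribe the Gaussian curvature of $e^{2u}g$ together with the geodesic curvature of the boundary. See \cite{Ch,LMR} for existence results.

We are concerned with the case $\chi(M)<0$. A conformal change of the background metric only shifts $u$ by a fixed function, so by uniformization \cite{OPS} we assume that $K_g=-1$ and $\kappa_g=0$. Let $f\in C^\infty(M)$ and $h\in C^\infty(\partial M)$ be nonconstant, with $\max f=\max h=0$. The metric $e^{2u}g$ has curvatures $f+\mu$ and $h+\lambda$ exactly when
\begin{equation}\label{pde}
\begin{cases}
-\Delta_g u-1=(f+\mu)e^{2u}&\text{in }M,\\
\partial_\nu u=(h+\lambda)e^{u}&\text{on }\partial M,
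\end{cases}
\end{equation}
where $\nu$ is the outward unit normal. The solutions are the critical points in $H^1(M)$ of
\[
I_{\mu,\lambda}(u)=\frac12\int_M\big(|\nabla u|^2-2u-(f+\mu)e^{2u}\big)dv_g-\int_{\partial M}(h+\lambda)e^ud\sigma_g .
\]

On closed surfaces, W.~Ding and J.~Liu \cite{DL} found a second solution, besides a local minimizer, for small $\mu>0$. F.~Borer, L.~Galimberti and M.~Struwe \cite{BGS} analyzed the blow-up of such ``large'' solutions as $\mu\downarrow0$, and M.~del Pino and C.~Rom\'an \cite{dPR} constructed bubbling solutions by gluing. The analysis in \cite{BGS} left open a ``slow'' blow-up, with a limit of nonconstant curvature. Struwe \cite{St20} excluded it by a Liouville-type theorem. R.~Caju, T.~Cruz and A.~Silva Santos \cite{CCS} extended this program to \eqref{pde}. We prove their main result in the following more precise form.

\begin{theorem}\label{main}
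Let $(M,g)$, $f$ and $h$ be as above. Assume that $f$ and $h$ have the same set $Z$ of maximum points, and that these points are non-degenerate and critical for $f$. Then there are $\lambda_n\downarrow0$ and smooth solutions $u_n$ of \eqref{pde}, with $\lambda=\lambda_n$ and $\mu=\mu_n:=\lambda_n^2$, which are not local minimizers of $I_{\mu_n,\lambda_n}$ and whose metrics $g_n=e^{2u_n}g$ satisfy
\begin{equation}\label{total}
\sup_n\Big(\int_M|K_{g_n}|dv_{g_n}+\int_{\partial M}|\kappa_{g_n}|d\sigma_{g_n}\Big)<\infty .
\end{equation}
Moreover, there are a point $p_\infty\in Z$, points $p_n\to p_\infty$ of $\partial M$ and radii $r_n\downarrow0$ with the following properties.
\begin{enumerate}[(a)]
\item On $M_\infty=M\setminus\{p_\infty\}$ we have $u_n\to u_\infty$ smoothly locally. The metric $g_\infty=e^{2u_\infty}g$ is complete on $M_\infty$, has curvatures $f$ and $h$, and has finite total curvature:
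\[
\int_{M_\infty}|f|\,dv_{g_\infty}+\int_{\partial M_\infty}|h|\,d\sigma_{g_\infty}<\infty .
\]
\item We have $r_n/\lambda_n\to0$. Let $\varphi$ be a conformal chart at $p_\infty$ with $\varphi^*g=e^{2v_0}g_{euc}$, and put $v_n=u_n\circ\varphi+v_0$ and $x_n=\varphi^{-1}(p_n)$. Then
\begin{equation}\label{bubble}
w_n(x):=v_n(x_n+r_nx)-v_n(x_n)\longrightarrow w_\infty(x):=\log\frac{2}{1+s^2+(t+1)^2}
\end{equation}
smoothly locally on $\R^2_+=\{x=(s,t):t\geq0\}$. The metric $e^{2w_\infty}g_{euc}$ has Gaussian curvature $1$ and geodesic curvature $1$.
\end{enumerate}
\end{theorem}

Theorem 1.4 of \cite{CCS} has the same hypotheses. It asserts the existence of such sequences with $N\le3$ blow-up points and with profiles
\[
\log\frac{2\Lambda}{c_\infty\Lambda^2+(s-s_0)^2+(t-t_0+d_\infty\Lambda)^2},\qquad c_\infty,d_\infty\in[0,1],
\]
with further restrictions when $c_\infty$ or $d_\infty$ vanishes. Theorem \ref{main} gives all of its conclusions, with $N=1$, $c_\infty=d_\infty=\Lambda=1$ and $s_0=t_0=0$. The parameters lie in the same regime, since $\mu_n/\lambda_n^2\to1$ in \cite{CCS}.

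The proof in \cite{CCS} combines the non-degeneracy of local minimizers, a mountain-pass construction with Struwe's monotonicity trick \cite{St88}, Brezis--Merle estimates, Ekeland's principle, and a new Liouville-type theorem in the half-plane. We use none of these. Instead, we add to $I_{\lambda^2,\lambda}(u)$ an approximation of $\rho\log\lambda$ with $\rho>2\pi$, maximize in $\lambda$, and minimize in $u$. The equation for the optimal $\lambda$ gives solutions with
\begin{equation}\label{mass}
\limsup_{n\to\infty}\Big(\lambda_n^2\int_Me^{2u_n}dv_g+\lambda_n\int_{\partial M}e^{u_n}d\sigma_g\Big)\le2\pi .
\end{equation}
This leaves room for just one bubble, and it rules out slow blow-up by Jensen's inequality. Completeness follows from the minimum principle. Apart from standard Sobolev and elliptic theory, we need only the classification of constant curvature metrics in Theorem \ref{class}.

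Several ideas come from earlier work. On closed surfaces, F.~Borer, P.~Elbau and T.~Weth \cite{BEW} obtain the additive parameter as the Lagrange multiplier of a volume constraint. Our minimization is a penalized relative of theirs, designed to yield the kind of bound usually drawn from the monotonicity trick. The principle that a sharp energy bound excludes slow and multiple bubbles appears, together with Bol's inequality and for a background of zero curvature, in the work of M.~Li \cite{Li} and in the work of Li and X.~Xu described there. The fact that a slow bubble needs total curvature at least $2\pi$ is a step in the Liouville-type theorem of \cite{CCS}, which follows \cite{St20}. It is proved there by an integral representation, while we use averages over half-circles.

Section \ref{sec:ex} constructs the solutions. Section \ref{sec:blow} analyzes their blow-up and proves Theorem \ref{main}.

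\section{Existence of large solutions}\label{sec:ex}

We first fix some notation. Put $B_r^+=\{x\in\R^2_+:|x|\le r\}$ and $\Gamma_r=B_r^+\cap\{t=0\}$. By hypothesis, $Z$ is a finite nonempty subset of $\partial M$. At each $p\in Z$ we fix a conformal chart $\varphi:B_1^+\to M$ with $\varphi(0)=p$ and $\varphi(\Gamma_1)\subset\partial M$, whose image contains no other point of $Z$. In this chart
\begin{equation}\label{taylor}
f(x)=-Q(x)+O(|x|^3),\qquad |f(x)|\le C|x|^2,\qquad |h(x)|\le C|x|^2,
\end{equation}
where $Q$ is a positive definite quadratic form. We also write
\[
A(u)=\int_Me^{2u}dv_g,\qquad L(u)=\int_{\partial M}e^ud\sigma_g,\qquad
I_\lambda:=I_{\lambda^2,\lambda}=I_0-\frac{\lambda^2}2A-\lambda L .
\]
By the Moser--Trudinger inequality and its trace version, $u\mapsto e^u$ takes weakly convergent sequences in $H^1(M)$ to convergent sequences in $L^q(M)$ and $L^q(\partial M)$, for every $q<\infty$. The functionals $A$, $L$ and $I_\lambda$ are smooth, $I_\lambda$ is weakly lower semicontinuous, and its critical points are smooth (see \cite{Ch}).

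\begin{lemma}\label{energy}
The functional $I_0$ has the following properties.
\begin{enumerate}[(a)]
\item It is coercive and bounded from below on $H^1(M)$.
\item For every $\rho>2\pi$ we have $\inf\,(I_0-\rho\log L)=-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\bar u$ be the mean of $u$. For $\theta\ge0$ we have $\frac12e^{2u}\ge\theta u-C_\theta$. Since $f,h\le0$, Poincar\'e's inequality gives
\[
I_0(u)\ge\tfrac12\|\nabla u\|_{L^2}^2+\big(\theta\|f\|_{L^1}-|M|\big)\bar u-C_\theta\big(1+\|\nabla u\|_{L^2}\big).
\]
Take $\theta=0$ if $\bar u\le0$, and $\theta=2|M|/\|f\|_{L^1}$ otherwise. The middle term is then $|M||\bar u|$.

(b) Choose $\beta\in(1,2)$ so close to $2$ that $\pi\beta^2/2<\rho(\beta-1)$. For $0<r<1$, let $z_r=-\beta\log\max\{|x|,r\}$ in the chart at a point of $Z$, and $z_r=0$ elsewhere. Then
\[
z_r\ge0,\qquad \int_M|\nabla z_r|^2dv_g=\pi\beta^2\log\frac1r,\qquad L(z_r)\ge C^{-1}r^{1-\beta}.
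\]
By \eqref{taylor}, in the chart we have $|f|e^{2z_r}\le C|x|^{2-2\beta}$ and $|h|e^{z_r}\le C$. As $\beta<2$, their integrals are bounded independently of $r$. Hence, as $r\to0$,
\[
I_0(z_r)-\rho\log L(z_r)\le\Big(\frac{\pi\beta^2}2-\rho(\beta-1)\Big)\log\frac1r+C\longrightarrow-\infty.\qedhere
\]
\end{proof}

\begin{proposition}\label{exist}
There are $\lambda_n\downarrow0$ and critical points $u_n$ of $I_{\lambda_n}$ which satisfy \eqref{mass} and $\max_Mu_n\to\infty$.
\end{proposition}

\begin{proof}
Fix $\rho>2\pi$. For $0<\eps\le1/2$, define
\[
\psi_\eps(\lambda)=\frac{\lambda^\eps-1}{\eps},\qquad J_\eps(u)=\max_{\lambda\ge0}\big(I_\lambda(u)+\rho\,\psi_\eps(\lambda)\big).
\]
The $\lambda$-derivative of the expression in parentheses is $\rho\lambda^{\eps-1}-\lambda A(u)-L(u)$, which decreases from $+\infty$ to $-\infty$ with negative derivative. So the maximum is attained at a unique $\lambda=\lambda(u)>0$, determined by
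\begin{equation}\label{opt}
\lambda^2A(u)+\lambda L(u)=\rho\lambda^\eps .
\end{equation}
By the implicit function theorem $\lambda(u)$ is smooth in $u$, and the chain rule gives $dJ_\eps(u)=dI_{\lambda(u)}(u)$.

Taking $\lambda=0$ shows that $J_\eps\ge I_0-\rho/\eps$, so $J_\eps$ is coercive. It is weakly lower semicontinuous, being a supremum of such functionals. Thus it has a minimizer $u_\eps$, and $u_\eps$ is a critical point of $I_{\lambda_\eps}$, where $\lambda_\eps=\lambda(u_\eps)$.

\medskip
\noindent{\bf Claim:} $\lambda_\eps\to0$ as $\eps\to0$.
\medskip

Fix any $u\in H^1(M)$. By \eqref{opt} we have $\lambda(u)\le(\rho/L(u))^{1/(1-\eps)}$. Also $I_\lambda\le I_0$, the function $\psi_\eps$ is increasing, and $\psi_\eps\to\log$ locally uniformly on $(0,\infty)$. Therefore
\[
\limsup_{\eps\to0}J_\eps(u_\eps)\le\limsup_{\eps\to0}J_\eps(u)\le I_0(u)+\rho\log\frac{\rho}{L(u)} .
\]
Since $u$ is arbitrary, Lemma \ref{energy}(b) shows that $J_\eps(u_\eps)\to-\infty$. On the other hand, \eqref{opt}, the identity $\lambda^\eps=1+\eps\psi_\eps(\lambda)$ and the inequality $\psi_\eps\ge\log$ give
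\[
J_\eps(u_\eps)\ge\inf I_0-\rho\lambda_\eps^\eps+\rho\,\psi_\eps(\lambda_\eps)\ge\inf I_0-\rho+\rho(1-\eps)\log\lambda_\eps .
\]
This proves the claim.

\medskip
Now take $\rho=2\pi+1/n$ and $\eps=\eps_n$ so small that the resulting pair $(\lambda_n,u_n)$ has $\lambda_n<\min\{1/n,\lambda_{n-1}\}$, where $\lambda_0=1$. The right-hand side of \eqref{opt} is at most $2\pi+1/n$, which gives \eqref{mass}. Dividing \eqref{opt} by $\lambda_n$, we get $\lambda_nA(u_n)+L(u_n)\ge\lambda_n^{-1/2}\to\infty$. Hence $\max_M u_n\to\infty$.
\end{proof}

\section{Blow-up analysis and proof of Theorem \ref{main}}\label{sec:blow}

Let $(\lambda_n,u_n)$ be as in Proposition \ref{exist}. Constants do not depend on $n$, and subsequences are not relabeled. In a conformal chart with $\varphi^*g=e^{2v_0}g_{euc}$, the function $v_n=u_n\circ\varphi+v_0$ satisfies $\varphi^*g_n=e^{2v_n}g_{euc}$ and
\begin{equation}\label{local}
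-\Delta v_n=(f+\lambda_n^2)e^{2v_n},\qquad \partial_\nu v_n=(h+\lambda_n)e^{v_n}\ \text{ on }\{t=0\}.
\end{equation}

\begin{lemma}\label{bounds}
The following estimates hold.
\begin{enumerate}[(a)]
\item $\int_M|f|e^{2u_n}dv_g+\int_{\partial M}|h|e^{u_n}d\sigma_g\le C$. In particular, \eqref{total} holds.
\item $u_n\ge-C$ on $M$.
\item The sequence $u_n$ is bounded from above on compact subsets of $M\setminus Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Integrating \eqref{pde} shows that the left-hand side equals $|M|+\lambda_n^2A(u_n)+\lambda_nL(u_n)$. Now use \eqref{mass}.

(b) Fix $\eta\in C^\infty(M)$ with $\partial_\nu\eta>0$ on $\partial M$, and scale it so that $\Delta_g\eta\le1/2$. At a minimum point $y$ of $u_n+\eta$ we have
\[
0\ge-\Delta_g(u_n+\eta)\ge\tfrac12-|f|e^{2u_n}\qquad\text{or}\qquad 0\ge\partial_\nu(u_n+\eta)\ge\partial_\nu\eta-|h|e^{u_n},
\]
according as $y$ is an interior or a boundary point. In both cases $u_n(y)\ge-C$, and (b) follows.

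(c) Around a point outside $Z$, take a closed conformal disc or half-disc disjoint from $Z$. For large $n$ both right-hand sides in \eqref{local} are negative there. Thus $v_n$, reflected evenly in the case of a half-disc, is subharmonic, and so is $e^{2v_n}$. The integral of $e^{2v_n}$ over this disc is bounded by (a). The mean value inequality then bounds $v_n$ from above on the concentric disc of half the radius.
\end{proof}

\subsection{The bubble}

We recall the classification theorems of Chen and Li \cite{CL} in the plane, and of Li and Zhu \cite{LZ}, Ou \cite{Ou} and Zhang \cite{Zh} in the half-plane. They are collected in \cite[Section 2.2]{JLMR}, where the unknown is $2w$.

\begin{theorem}\label{class}
Let $K$ and $a$ be real constants.
\begin{enumerate}[(a)]
\item If $K>0$, $-\Delta w=Ke^{2w}$ in $\R^2$ and $\int_{\R^2}e^{2w}<\infty$, then $K\int_{\R^2}e^{2w}=4\pi$.
\item Let $w\in C^\infty(\R^2_+)$ satisfy $-\Delta w=Ke^{2w}$ in $\R^2_+$ and $\partial_\nu w=ae^w$ on $\partial\R^2_+$, with $\int_{\R^2_+}e^{2w}+\int_{\partial\R^2_+}e^w<\infty$. Then, for some $\Lambda>0$ and $s_0\in\R$,
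\[
w=\log\frac{2\Lambda}{K\Lambda^2+(s-s_0)^2+(t+a\Lambda)^2},\qquad K\int_{\R^2_+}e^{2w}+a\int_{\partial\R^2_+}e^w=2\pi .
\]
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:bubble}
Suppose that $\max_{B_1^+}v_n\to\infty$ in the chart at $p\in Z$. Then, along a subsequence, there are $x_n\in\Gamma_1$ and $r_n\downarrow0$ such that \eqref{bubble} holds and
\begin{equation}\label{scales}
|x_n|+r_n=o(\lambda_n),\qquad r_n\lambda_ne^{v_n(x_n)}\to1 .
\end{equation}
Moreover, for every neighborhood $U$ of $p$,
\begin{equation}\label{conc}
\liminf_{n\to\infty}\Big(\lambda_n^2\int_Ue^{2u_n}dv_g+\lambda_n\int_{U\cap\partial M}e^{u_n}d\sigma_g\Big)\ge2\pi .
\end{equation}
\end{proposition}

\begin{proof}
Let $x_n=(s_n,t_n)$ be a maximum point of $v_n$ in $B_1^+$. By Lemma \ref{bounds}(c), $x_n\to0$. We choose a scale that covers all possible regimes at once, by defining $r_n>0$ and $\delta_n$ through
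\[
\delta_n=\lambda_n+|x_n|+r_n,\qquad r_n\delta_ne^{v_n(x_n)}=1 .
\]
Since $r_n^2\le e^{-v_n(x_n)}$, both $r_n$ and $\delta_n$ tend to $0$. Along a subsequence, $r_n\downarrow0$ and
\[
\frac{\lambda_n}{\delta_n}\to a,\qquad\frac{x_n}{\delta_n}\to b\in\R^2_+,\qquad\frac{r_n}{\delta_n}\to c,\qquad\frac{t_n}{r_n}\to T\in[0,\infty],
\]
where $a+|b|+c=1$. Let $H=\{t\ge-T\}$, which is $\R^2$ if $T=\infty$. The functions $w_n$ defined in \eqref{bubble} satisfy $w_n\le w_n(0)=0$ and
\[
-\Delta w_n=\frac{\lambda_n^2+f(x_n+r_nx)}{\delta_n^2}\,e^{2w_n},\qquad
\partial_\nu w_n=\frac{\lambda_n+h(x_n+r_nx)}{\delta_n}\,e^{w_n}\ \text{ on }\{t=-t_n/r_n\}.
\]
By Taylor's formula and \eqref{taylor}, the two coefficients converge smoothly locally to $K(x):=a^2-Q(b+cx)$ and to $a$.

In particular, the right-hand sides are locally bounded. On a fixed disc or half-disc containing $0$, subtract from $w_n$ a uniformly bounded potential of these data. The remainder is harmonic with zero Neumann data, bounded from above, and bounded at $0$. Even reflection and Harnack's inequality bound it locally. By elliptic estimates, a subsequence of $w_n$ therefore converges smoothly locally to a function $w$ on $H$; if $T<\infty$, we align the boundaries by vertical translations that tend to $0$. The limit satisfies
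\[
-\Delta w=Ke^{2w}\ \text{ in }H,\qquad\partial_\nu w=ae^w\ \text{ on }\partial H,\qquad w\le w(0)=0 .
\]
Changing variables in \eqref{mass} and in Lemma \ref{bounds}(a), and using Fatou's lemma, we obtain
\begin{equation}\label{limit}
P:=a^2\int_He^{2w}+a\int_{\partial H}e^w\le2\pi,\qquad E:=\int_HQ(b+cx)e^{2w}<\infty .
\end{equation}

\medskip
\noindent{\bf Claim 1:} $a>0$ and $T<\infty$.
\medskip

First, $w\not\equiv0$. Otherwise \eqref{limit} would force $a=0$, $b=0$ and $c=0$. If $a=0$, then $w$, reflected evenly when $T<\infty$, is subharmonic in the plane and attains its maximum. This gives $w\equiv0$, so $a>0$.

If $T=\infty$, then $c=0$, because $t_n\le\delta_n$. So $K$ is constant, and $K>0$ by the same maximum principle argument. Theorem \ref{class}(a) gives $4\pi=K\int_He^{2w}\le P$, contrary to \eqref{limit}.

\medskip
\noindent{\bf Claim 2:} $c=0$, that is, there is no slow blow-up.
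\medskip

Suppose $c>0$. The point $y=-b/c$ lies on $\partial H$, and $Q(b+cx)\ge\alpha|x-y|^2$ for some $\alpha>0$. Let $D_\ell=H\cap\{|x-y|\le\ell\}$, and let $\bar w(\ell)$ be the mean of $w$ over the half-circle $H\cap\{|x-y|=\ell\}$. Since $K\le a^2$, the divergence theorem gives
\[
-\pi\ell\,\bar w'(\ell)=\int_{D_\ell}Ke^{2w}+a\int_{D_\ell\cap\partial H}e^w\le P\le2\pi .
\]
Hence $\bar w(\ell)\ge\bar w(1)-2\log\ell$ for $\ell\ge1$. By Jensen's inequality,
\[
E\ge\pi\alpha\int_1^\infty\ell^3e^{2\bar w(\ell)}d\ell\ge\pi\alpha\,e^{2\bar w(1)}\int_1^\infty\frac{d\ell}{\ell}=\infty,
\]
which contradicts \eqref{limit}.

\medskip
Thus $K=a^2-Q(b)$ is constant. As $a>0$, the area and length in \eqref{limit} are finite, and Theorem \ref{class}(b) gives $P-E=2\pi$. Since $P\le2\pi$, we conclude that $E=0$ and $P=2\pi$. So $b=0$ and $a=K=1$, which proves \eqref{scales}. Inequality \eqref{conc} follows from $P=2\pi$ and Fatou's lemma.

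Finally, Theorem \ref{class}(b) shows that
\[
w=\log\frac{2\Lambda}{\Lambda^2+(s-s_0)^2+(t+T+\Lambda)^2}.
\]
The only maximum point of this function on $H$ is $(s_0,-T)$, with value $-\log\Lambda$. Hence $s_0=T=0$ and $\Lambda=1$, that is, $w=w_\infty$. Since $\nabla w_\infty(0)\neq0$, the maximum point $x_n$ is not a critical point of $v_n$ for large $n$. Therefore $x_n\in\Gamma_1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The bound \eqref{total} is in Lemma \ref{bounds}(a). Since $\max u_n\to\infty$ and $Z$ is finite, Lemma \ref{bounds}(c) shows that, along a subsequence, Proposition \ref{prop:bubble} applies at some $p_\infty\in Z$. This proves (b), with $p_n=\varphi(x_n)$. Three steps remain.

\medskip
\noindent{\bf Step 1:} Convergence on $M_\infty$.
\medskip

If $u_n$ were unbounded from above in the chart at another point of $Z$, then \eqref{conc} would hold at both points along a further subsequence. This contradicts \eqref{mass}. By Lemma \ref{bounds}(b) and (c), the sequence $u_n$ is therefore locally bounded on $M_\infty$. By elliptic estimates, a subsequence converges smoothly locally to a solution $u_\infty$ of \eqref{pde} on $M_\infty$ with $\mu=\lambda=0$. Its total curvature is finite by Lemma \ref{bounds}(a) and Fatou's lemma.

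\medskip
\noindent{\bf Step 2:} Completeness of $g_\infty$.
\medskip

In the chart at $p_\infty$, consider
\[
z_n=v_n+\log|x-x_n|\qquad\text{on }\ \Omega_n=\{x\in\R^2_+:r_n\le|x-x_n|\le1/2\}.
\]
On the outer half-circle, $z_n\ge-C$ by Lemma \ref{bounds}(b). On the inner one, $z_n\to+\infty$ uniformly by \eqref{bubble} and \eqref{scales}. Since $|x|^2\le2|x-x_n|^2+2|x_n|^2$ and $|x_n|=o(\lambda_n)$, it follows from \eqref{taylor} that, for large $n$,
\[
f+\lambda_n^2\ge-C|x-x_n|^2,\qquad h+\lambda_n\ge-C|x-x_n|^2 .
\]
The function $\log|x-x_n|$ is harmonic in $\Omega_n$, and its normal derivative on $\{t=0\}$ vanishes because $x_n\in\Gamma_1$. So \eqref{local} gives
\[
-\Delta z_n\ge-Ce^{2z_n}\ \text{ in }\Omega_n,\qquad\partial_\nu z_n\ge-Ce^{z_n}\ \text{ on }\Omega_n\cap\{t=0\}.
\]
Let $y$ be a minimum point of $z_n-t-t^2$ in $\Omega_n$. If $y$ is on neither half-circle, then at $y$ we have
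\[
0\ge-\Delta(z_n-t-t^2)\ge2-Ce^{2z_n}\qquad\text{or}\qquad0\ge\partial_\nu(z_n-t-t^2)\ge1-Ce^{z_n}.
\]
In every case $z_n(y)\ge-C$, and hence $z_n\ge-C$ on $\Omega_n$. Letting $n\to\infty$, we get
\[
\varphi^*g_\infty\ge C^{-1}|x|^{-2}g_{euc}\qquad\text{for }0<|x|<1/2 .
\]
Thus $p_\infty$ is at infinite $g_\infty$-distance, and $g_\infty$ is complete. This proves (a).

\medskip
\noindent{\bf Step 3:} $u_n$ is not a local minimizer.
\medskip

A smoothed logarithmic cut-off gives $0\le\zeta\in C_c^\infty(\R^2)$ with $\zeta=1$ on the unit disc and $\int_{\R^2}|\nabla\zeta|^2<\int_{\Gamma_1}e^{w_\infty}$. Put $\zeta_n(x)=\zeta((x-x_n)/r_n)$, extended by zero to $M$. By \eqref{taylor}, \eqref{bubble} and \eqref{scales},
\begin{align*}
d^2I_{\lambda_n}(u_n)(\zeta_n,\zeta_n)&=\int_M\big(|\nabla\zeta_n|^2-2(f+\lambda_n^2)e^{2u_n}\zeta_n^2\big)dv_g-\int_{\partial M}(h+\lambda_n)e^{u_n}\zeta_n^2\,d\sigma_g\\
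&\longrightarrow\int_{\R^2_+}\big(|\nabla\zeta|^2-2e^{2w_\infty}\zeta^2\big)-\int_{\partial\R^2_+}e^{w_\infty}\zeta^2<0 .
\end{align*}
After discarding finitely many terms, no $u_n$ is a local minimizer. The proof of Theorem \ref{main} is complete. \qed

\begin{remark}
Like the solutions in \cite{CCS}, ours are of mountain-pass type, although we do not claim that the two constructions give the same functions. Let $\Sigma_n$ be the level set of $\lambda_n^2A+\lambda_nL$ through $u_n$. By \eqref{opt}, $J_{\eps_n}-I_{\lambda_n}$ is constant on $\Sigma_n$, so $u_n$ minimizes $I_{\lambda_n}$ there. By Step 3, for small $\tau>0$ the restriction of $I_{\lambda_n}$ to the segment from $u_n-\tau\zeta_n$ to $u_n+\tau\zeta_n$ has a strict maximum at $u_n$. Since $\zeta_n\ge0$, the endpoints lie on opposite sides of $\Sigma_n$, and every path joining them meets $\Sigma_n$. Hence $I_{\lambda_n}(u_n)$ is the mountain-pass level between these endpoints.
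\end{remark}

\end{document}
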